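\documentclass[pre,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the range of validity of non-Markovian Fokker-Planck equations
with dangerous memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A memory kernel is called dangerous if the corresponding Fokker-Planck
equation has negative solutions in some force field. We determine how strong
a force such a kernel tolerates. In one dimension, and for an arbitrary
kernel, positivity in all fields below a given strength is equivalent to
positivity of one explicit function, and the solution is then a persistent
random walk taken at a random time. For log-convex kernels, which include all
mixtures of exponentials, we obtain the critical force in closed form. Every
field bounded by it preserves positivity, while every field that exceeds it
by a fixed amount, in one direction, on a long enough interval destroys
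positivity. The critical force vanishes unless the kernel decays at least
exponentially. We also give a necessary and sufficient condition for each
convex potential of bounded slope in up to three dimensions.
\end{abstract}

\maketitle

Transport in which the flux responds with a delay to gradients and forces is
commonly modeled by the equation
\begin{equation}
\frac{\partial}{\partial t}P(x,t)=\int_0^t K(t-t')\,{\cal L}P(x,t')\,dt',
\label{GFPE}
\end{equation}
with a memory kernel $K$ and the Fokker-Planck operator
${\cal L}P=D\Delta P-\nabla\cdot(\mu fP)$, where $f(x)$ is the force and
$\mu$ the mobility. We rescale the coordinate by $\sqrt D$, so that
${\cal L}P=\Delta P-\nabla\cdot(bP)$ with the drift $b=\mu f/\sqrt D$.
Laplace transforms in time are marked by a tilde, and $g(u)=u/\tilde K(u)$.

Sokolov \cite{Sok} expressed the solution of Eq.~(\ref{GFPE}) as an integral
of the Markovian solution over an internal time $\tau$, with the weight
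\begin{equation}
\tilde T(\tau,u)=\frac{g(u)}{u}\,e^{-\tau g(u)} .
\label{T}
\end{equation}
He called a kernel safe if it gives nonnegative solutions for every
${\cal L}$, and dangerous otherwise, and found a sufficient condition for
safety. He concluded that a dangerous kernel may be used only in a restricted
range of parameters, and showed for the exponential kernel that a strong
constant force lies outside this range.

The general criteria available today concern two extreme situations. If the
force is arbitrary, it suffices that $g$ is a Bernstein function
\cite{CN,PrussBook}, or directly that Eq.~(\ref{T}) is completely monotone
\cite{CS}. If there is no force and the motion is one-dimensional, it
suffices that $\sqrt g$ is a Bernstein function
\cite{SH,Sandev,Gorska,Angelani}. By a theorem of Pr\"uss
\cite{Pruss87,PrussBook}, this holds for all log-convex kernels. Between the
two extremes the boundary of validity is known, to our knowledge, only in
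special cases such as the exponential kernel, where Eq.~(\ref{GFPE}) reduces
to a two-velocity model \cite{Kac,Rossetto}.

In what follows we find this boundary. We first give a necessary and
sufficient condition for an arbitrary kernel and an arbitrary bound on the
drift. We then show that for log-convex kernels the largest tolerable drift
is $v_c=2\sqrt{\lambda_c}$, where
\begin{equation}
\lambda_c=\sup_{s>0}\frac{s}{\tilde K(-s)},\qquad
\tilde K(-s)=\int_0^\infty K(t)e^{st}dt ,
\label{vc}
\end{equation}
with the convention $1/\infty=0$. Finally we turn to two and three
dimensions.

Let us fix the setting. We assume that $\tilde K(u)$ is finite and positive
for $u>0$; the kernel itself may be a generalized function. The drift is
measurable, locally bounded, and such that the diffusion with the backward
generator $A=\Delta+b\cdot\nabla$ does not reach infinity in finite time.
Let $R_z=(z-A)^{-1}$ be its resolvent. For the initial position $y$ and a
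bounded function $\chi$, the Laplace transform of Eq.~(\ref{GFPE}) gives
\cite{Sok}
\begin{equation}
\int\chi(x)\tilde P(x,u|y)\,dx=\frac{g}{u}\,R_g\chi(y).
\label{sol}
\end{equation}
We call $K$ {\it admissible} for $b$ if the right-hand side is completely
monotone (CM) in $u>0$ for all $y$ and all bounded measurable $\chi\ge0$. By
Bernstein's theorem this means $P\ge0$, where $P$ may contain
$\delta$-peaks. Normalization follows by taking $\chi=1$.

A Bernstein function is a nonnegative function with a CM derivative. We use
the following standard facts \cite{SSV}. Both classes are closed under
pointwise limits and under convergent positive mixtures. Products of CM
functions are CM. If $\phi$ is a Bernstein function, then $\phi/u$ is CM, and
so is any CM function of $\phi$. We also need one deeper fact
\cite{CN,PrussBook,SSV}:

(LC) If $h(t)$ is positive, nonincreasing, log-convex on $(0,\infty)$ and
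integrable at zero, then $1/\tilde h$ is a Bernstein function.

We begin with one dimension and an arbitrary kernel. For $v\ge0$ let
$\phi=\phi_v(u)$ be the positive root of $\phi(\phi+v)=g$, and put
\begin{equation}
\phi=\sqrt{g+\frac{v^2}{4}}-\frac v2,\qquad
\tilde T_v(\sigma,u)=\frac{\phi}{u}\,e^{-\sigma\phi}.
\label{phi}
\end{equation}

{\it Theorem 1}. The following statements are equivalent.

(i) $K$ is admissible for every drift on the line with $|b(x)|\le v$.

(ii) The solution for the single drift $b=v\,{\rm sgn}\,x$ and the initial
position $y=0$ is nonnegative.

(iii) $\tilde T_v(\sigma,u)$ is CM in $u$ for every $\sigma>0$.

They hold in particular if $\phi_v$ is a Bernstein function. They also imply
admissibility for $|b|\le v$ on any interval with reflecting ends.

To prove this, consider a walker moving with unit speed in an internal time
$\sigma$. When moving to the right ($+$) or to the left ($-$), it reverses
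its direction at the rate
\[
a_\pm(x)=\tfrac12\,[\,v\mp b(x)\,].
\]
These rates are nonnegative because $|b|\le v$. Let $Q(x,\sigma|y)$ be the
distribution of its position when both initial directions are equally likely.
Let $w_\pm(y)$ be the Laplace transform $\sigma\to z$ of the mean of $\chi$
for the initial direction $\pm$. The functions $w_\pm$ are bounded and
Lipschitz, and obey almost everywhere the backward equations
\[
zw_\pm\mp w_\pm'-a_\pm(w_\mp-w_\pm)=\chi .
\]
For $w=(w_++w_-)/2$ and $j=(w_+-w_-)/2$ these read
\[
zw-j'-bj=\chi,\qquad (z+v)j=w'.
\]
Eliminating $j$ gives $[z(z+v)-A]w=(z+v)\chi$. Since $w$, $w'$ and $w''$ are
bounded, It\^o's formula identifies $w$ with $(z+v)R_{z(z+v)}\chi$. We now
set $z=\phi$ and multiply by $\phi/u$. Comparison with Eq.~(\ref{sol}) gives,
for every kernel,
\begin{equation}
\tilde P(x,u|y)=\int_0^\infty Q(x,\sigma|y)\,\tilde T_v(\sigma,u)\,d\sigma .
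\label{dec}
\end{equation}
As $Q\ge0$, statement (iii) implies (i). At a reflecting wall we let the
walker reverse. Then $j=0$ and hence $w'=0$ at the wall, so that
Eq.~(\ref{dec}) remains valid.

Statement (ii) is a special case of (i). For $b=v\,{\rm sgn}\,x$ a walker
leaving the origin never reverses, so that
$Q=\frac12\delta(|x|-\sigma)$ and
$\tilde P(x,u|0)=\frac12\tilde T_v(|x|,u)$. Concentrating $\chi$ at a point,
we see that (ii) implies (iii). This proves the theorem.

Thus the worst field is the one at the top of a wedge-shaped hill, and the
weight in Eq.~(\ref{dec}) is itself a solution of Eq.~(\ref{GFPE}). When
$\phi_v$ is a Bernstein function, Eq.~(\ref{dec}) is a subordination formula.
Subordination to a telegraph process is a known device
\cite{Li,KL}, and is an instance of the principle of Ref.~\cite{PrussBook}.
The point here is that, with the reversal rate matched to the bound on the
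force, it loses nothing.

The two known extremes are the end points of Theorem~1. At $v=0$ one has
$\phi=\sqrt g$. For $v\to\infty$ one has $v\phi_v\to g$, and therefore
$v\tilde T_v(v\tau,u)\to\tilde T(\tau,u)$. The values of $v$ for which (i)
holds form, if there are any, a closed interval starting at zero. For a wide
class of kernels we can compute its end.

{\it Theorem 2}. Let $K$ be a nonnegative measure which is not concentrated
at $t=0$, and let $v_c<\infty$ be given by Eq.~(\ref{vc}).

(a) For each $v>v_c$ there is a length $L(K,v)$ with the following property.
If $b\ge v$ on some interval of length $L$, or $b\le-v$ on such an interval,
then $K$ is not admissible for $b$, whatever the drift is elsewhere.

(b) If $K(t)=c\,\delta(t)+k(t)$ with $c\ge0$ and a positive log-convex $k$,
then $\phi_v$ is a Bernstein function for all $0\le v\le v_c$. Hence $K$ is
admissible for every drift with $|b|\le v_c$.

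In particular, a kernel as in (b) is admissible for a given monotone drift,
for instance for a given convex potential, if and only if $\sup|b|\le v_c$.

The meaning of Eq.~(\ref{vc}) is the following. For a constant drift $v$ the
positive function $e^{-vx/2}$ is an eigenfunction of $-A$ with the eigenvalue
$\lambda=v^2/4$. Its mean obeys $\dot M=-\lambda K*M$, where the star denotes
convolution in time. Positive solutions of such equations are governed by the
real roots of $s=\lambda\tilde K(-s)$ \cite{LPS,Philos}. Part (a) localizes
this obstruction in space. Part (b) says that for log-convex kernels there is
no other one. We write $\lambda=v^2/4$ from now on.

Let us prove (a). If it fails, then after shifts and reflections $K$ is
admissible for a sequence of drifts with $b_n\ge v$ on $[-n,n]$. Take a
smooth cutoff $\eta$ which equals one on $[1-n,n-1]$, vanishes outside
$(-n,n)$, is monotone on the two remaining intervals, and has $|\eta'|\le2$.
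For $\theta>0$ put
\[
h(x)=\theta\int_x^\infty\eta(x')e^{-\theta x'}dx' .
\]
Then
\begin{equation}
Ah=\theta e^{-\theta x}\left[(\theta-v)\eta-\eta'\right]-\rho ,
\label{Ah}
\end{equation}
where $\rho=\theta(b_n-v)\eta e^{-\theta x}$ is bounded and nonnegative. In
the following estimates $z>0$ is fixed and $n\to\infty$.

First take $\theta=v$. Then $Ah\le Ce^{-vn}$ everywhere, so that
$zR_zh(0)=h(0)+R_zAh(0)$ stays bounded. Since
$h\ge e^{v(n-1)}-1$ for $x\le1-n$, we obtain
\begin{equation}
R_z{\bf 1}_{\{x\le1-n\}}(0)=O(e^{-vn}).
\label{left}
\end{equation}
Next take $\theta=v/2$. Now Eq.~(\ref{Ah}) reads $Ah=-\lambda h-\rho+E$, with
\[
E=\lambda\left(h-\eta e^{-vx/2}\right)-\tfrac v2\,\eta'e^{-vx/2}.
\]
This remainder is uniformly $O(e^{-vn/2})$ for $x\ge1-n$ and $O(e^{vn/2})$
for $x\le1-n$. By Eq.~(\ref{left}), $R_zE(0)\to0$. Therefore
\[
(z+\lambda)R_zh(0)+R_z\rho(0)=h(0)+R_zE(0)\to1 .
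\]

By admissibility, $(g/u)R_gh(0)$ and $(g/u)R_g\rho(0)$ are CM. The last
relation shows that they are bounded in $n$ at each $u$. By Helly's theorem
they converge along a subsequence to CM functions, that is, to the transforms
of nonnegative measures $M$ and $\Pi$. These satisfy
$(u+\lambda\tilde K)\tilde M+\tilde K\tilde\Pi=1$, or
\begin{equation}
M(t)=1-\nu([0,t])\ge0,\qquad \nu=K*(\lambda M+\Pi).
\label{M}
\end{equation}
So $M$ is a nonincreasing function. It is integrable, because $\nu$ has
finite mass. Hence $\nu$ is a probability measure with the tail $M$.

We finish by an iteration familiar from oscillation theory \cite{LPS}. Since
$\lambda>\lambda_c$, we have for all $s\ge0$
\begin{equation}
\lambda\tilde K(-s)\ge s+\epsilon,\qquad
\epsilon=(\lambda-\lambda_c)\tilde K(1)>0 .
\label{gap}
\end{equation}
Suppose that $e^{st}M(t)$ is nonincreasing for large $t$, as is true for
$s=0$. For any fixed $t_1$ and all large $t$ we then have
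\[
(K*M)(t)\ge M(t)\int_{[0,t_1]}e^{st'}K(dt').
\]
Together with $-dM\ge\lambda(K*M)\,dt$ and Eq.~(\ref{gap}), this shows that
$e^{(s+\epsilon/2)t}M(t)$ is also nonincreasing for large $t$. By iteration,
$\tilde M(-s)$ is finite for all $s$. Equations (\ref{M}) and (\ref{gap}) now
give
\[
1+s\tilde M(-s)=\tilde\nu(-s)\ge(s+\epsilon)\tilde M(-s).
\]
Thus $\tilde M(-s)\le1/\epsilon$ for all $s>0$, which forces $M=0$. Then
$K*\Pi=\delta$, which is impossible because $K$ has mass at $t>0$. Part (a)
is proved.

The proof of (b) rests on the factorization
\begin{equation}
g+\lambda=\frac{u+s}{\tilde N(u)},\qquad
\tilde N(u)=\frac{(u+s)\tilde K(u)}{u+\lambda\tilde K(u)} .
\label{N}
\end{equation}
We show that $N$ inherits log-convexity from $K$ for a suitable $s$. This
resembles the theorem of de Bruijn and Erd\H{o}s on log-convex renewal
sequences \cite{BE}, but $N$ solves a renewal equation whose source differs
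from its kernel, and needs a separate argument.

{\it Lemma}. Let $K(t)=\max_{1\le i\le J}c_ie^{-\kappa_it}$ with
$c_i,\kappa_i>0$. Let $\lambda,s>0$ satisfy $\lambda\tilde K(-s)\le s$. Then
$N(t)$ is positive, integrable and log-convex.

We may assume that $\kappa_1>\dots>\kappa_J$ and that each exponential is the
largest one on some interval. We use induction in $J$. In the time domain
Eq.~(\ref{N}) reads
\begin{equation}
N'+\lambda K*N=K'+sK,\qquad N(0)=K(0).
\label{Node}
\end{equation}
Hence $N$ is affine in $s$, its values on $[0,t]$ depend only on those of $K$
on $[0,t]$, and $N'$ has the same jumps as $K'$. The function
$\lambda\tilde K(-s)-s$ is convex, positive at $s=0$, and diverges as
$s\uparrow\kappa_J$. The allowed values of $s$ thus form a compact interval
whose ends are roots of this function. Sums of log-convex functions are
log-convex, so it suffices to treat the case $s=\lambda\tilde K(-s)$.

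For such $s$ define
\[
q(t)=\lambda\int_0^\infty K(t+y)e^{sy}dy .
\]
Then $q(0)=s$ and $q'=-sq-\lambda K$, which gives
$u+\lambda\tilde K=(u+s)(1-\tilde q)$. Consequently
\begin{equation}
N=K+q*N,\qquad \tilde q(0)=1-\lambda\tilde K(0)/s<1 ,
\label{ren}
\end{equation}
and $N$ is positive and integrable. It remains to show that $\beta=-N'/N$ is
nonincreasing.

Let $\kappa=\kappa_J$, and let $t_0$ be the point where the last exponential
takes over, with $t_0=0$ if $J=1$. The function
\[
\gamma(t)=-q'-\kappa q
=\lambda\int_0^\infty(-K'-\kappa K)(t+y)\,e^{sy}dy
\]
is positive for $t<t_0$ and zero for $t\ge t_0$. Applying $d/dt+\kappa$ to
Eq.~(\ref{ren}), we find for $t>t_0$
\begin{equation}
\beta(t)=\kappa-s+\int_0^{t_0}\gamma(y)\frac{N(t-y)}{N(t)}\,dy .
\label{beta}
\end{equation}
For $J=1$ this makes $\beta$ constant.

For $J>1$, remove the last exponential from $K$. The new kernel is smaller,
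so it still satisfies the hypothesis with the same $\lambda$ and $s$, and it
agrees with $K$ on $[0,t_0]$. By induction, $\beta$ is nonincreasing on
$(0,t_0)$. At $t_0$ it jumps strictly downward, because $K'$ jumps upward.
For $t>t_0$, differentiation of Eq.~(\ref{beta}) gives
\[
\beta'(t)=\int_0^{t_0}\gamma(y)\frac{N(t-y)}{N(t)}
\left[\beta(t)-\beta(t-y)\right]dy .
\]
The right-hand side is continuous in $t$ and has a negative limit as
$t\downarrow t_0$. If $\beta'$ had a first zero $t>t_0$, then
$\beta(t)<\beta(t-y)$ for all $0<y<t_0$, and the integral would be negative.
Hence $\beta'<0$ for all $t>t_0$, which proves the Lemma.

Under the hypotheses of the Lemma we now use the usual representation of a
geometric mean through harmonic means,
\begin{equation}
\sqrt{g+\lambda}=\frac2\pi\int_0^\infty
\frac{d\xi}{(u+s)^{-1}+\xi^2\tilde N(u)} .
\label{mean}
\end{equation}
The denominator is the transform of $e^{-st}+\xi^2N(t)$. This function is
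log-convex and integrable, and therefore nonincreasing. By (LC) the integrand
is a Bernstein function. So are $\sqrt{g+\lambda}$ and
$\phi_v=\sqrt{g+\lambda}-\sqrt\lambda$. The kernels of the Lemma have
$\lambda_c>0$, so the conclusion extends to $\lambda=0$ by continuity.

The general case of (b) follows by approximation. Note that $k$ is
nonincreasing, since otherwise it would grow exponentially. Let either
$\lambda=0$, or $0<\lambda<\lambda_c$; in the second case fix $s$ with
$\lambda\tilde K(-s)<s$. Replacing $c\,\delta(t)$ by $cne^{-nt}$ with large
$n$ gives a log-convex function and preserves this inequality. Such a
function is the increasing limit, as $m\to\infty$, of $e^{-t/m}$ times the
maximum of $m$ of its tangent exponentials. These approximants have the form
required in the Lemma, and satisfy the same inequality. In both steps
$\tilde K(u)$ converges at each $u>0$, so that $\phi_v$ is a limit of
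Bernstein functions. The value $\lambda=\lambda_c$ is reached by one more
limit. This finishes the proof of Theorem~2.

Let us now pass to dimensions $d\le3$, again with an arbitrary kernel. Put
$\omega=\sqrt{g+v^2/4}$ and let
\[
G_d(l)=\int_0^\infty(4\pi\tau)^{-d/2}e^{-l^2/4\tau-\omega^2\tau}d\tau
\]
be the Green's function of $\omega^2-\Delta$ at the distance $l$. Thus
$G_1=e^{-\omega l}/2\omega$, $G_2={\rm K}_0(\omega l)/2\pi$ with the
Macdonald function ${\rm K}_0$, and $G_3=e^{-\omega l}/4\pi l$.

{\it Theorem 3}. Let $d\le3$, and let $U\in C^2(\mathbb R^d)$ be convex with
$v=\sup|\nabla U|<\infty$. Then $K$ is admissible for $b=-\nabla U$ if and
only if $(g/u)\,G_d(l)$ is CM in $u$ for every $l>0$.

The shape of a convex potential is therefore irrelevant; only its maximal
slope matters. To prove sufficiency, note that
\[
W=\tfrac14\left(v^2-|\nabla U|^2\right)+\tfrac12\Delta U\ge0
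\]
and $A=e^{U/2}(\Delta-v^2/4+W)e^{-U/2}$. We write the semigroup of $A$ by the
Girsanov and Feynman-Kac formulas and expand in powers of $W$. This gives the
kernel of $R_g$ as
\begin{multline}
e^{[U(y)-U(x)]/2}\sum_{n\ge0}\int G_d(|y-x_1|)W(x_1)\cdots\\
\times W(x_n)\,G_d(|x_n-x|)\,dx_1\cdots dx_n ,
\label{Born}
\end{multline}
where the term $n=0$ of the sum is $G_d(|y-x|)$. All terms are nonnegative,
so the expansion is justified by monotone convergence. Next we use the
product formulas
\begin{align*}
G_1(l_1)G_1(l_2)&=\frac12\int_{l_1+l_2}^\infty G_1(l)\,dl,\\
G_2(l_1)G_2(l_2)&=\int_0^1\frac{G_2(l_\theta)\,d\theta}{4\pi\theta(1-\theta)},\\
G_3(l_1)G_3(l_2)&=\frac{l_1+l_2}{4\pi l_1l_2}\,G_3(l_1+l_2),
\end{align*}
where $l_\theta^2=l_1^2/\theta+l_2^2/(1-\theta)$. The second one follows from
the defining integrals by the substitution $\tau_1=\theta\tau$,
$\tau_2=(1-\theta)\tau$. The weights in these formulas are positive and do
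not depend on $\omega$. Applying them repeatedly, we see that $R_g\chi(y)$
with $\chi\ge0$ is a positive mixture of the functions $G_d(l)$, with weights
independent of $u$. Sufficiency follows from Eq.~(\ref{sol}).

For necessity, choose points $x_i$ with $\nabla U(x_i)\to v{\bf e}$, where
${\bf e}$ is a unit vector. For each $x$ the slope
${\bf e}\cdot\nabla U(x+l{\bf e})$ is nondecreasing in $l$. Its limit is at
least ${\bf e}\cdot\nabla U(x_i)$ for every $i$, because $U$ lies above its
tangent planes. Since $|\nabla U|\le v$, it follows that
$\nabla U(x+l{\bf e})\to v{\bf e}$ as $l\to\infty$. The shifted drifts thus
converge boundedly and pointwise to a constant, and by Girsanov's formula so
do the functions $R_z\chi(y)$. Hence $K$ is admissible for the constant drift
$-v{\bf e}$. For this drift $W=0$, and only the term $n=0$ remains in
Eq.~(\ref{Born}). Concentrating $\chi$ at a point gives the stated condition,
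and Theorem~3 is proved.

Each $G_d$ is a CM function of $\omega$. So the condition of Theorem~3 holds
if $\phi_v$ is a Bernstein function and $g/u=1/\tilde K$ is CM. For $d=2,3$
the second requirement is also necessary, as one sees by dividing $G_d$ by
$\ln(1/l)$ or by $1/l$ and letting $l\to0$. This excludes all kernels of
Theorem~2, in agreement with what is known for power laws \cite{Kemp}.

We illustrate the results by four examples, the first three on the line.

{\it Example 1}. For the Jeffreys kernel
$K=(1-a)\delta(t)+are^{-rt}$ with $0<a\le1$, the supremum in Eq.~(\ref{vc})
is attained at $s=r/(1+\sqrt a)$. In the original units the critical force is
\[
f_c=\frac{2\sqrt{rD}}{\mu\,(1+\sqrt a)} .
\]
For $a=1$ this is the threshold $\sqrt{rD}/\mu$ of the two-velocity model. It
is lower by a factor $\sqrt2$ than the force above which negativity was found
in Ref.~\cite{Sok}. For $a\to0$ the critical force stays finite, although it
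is infinite at $a=0$. An arbitrarily small admixture of memory thus limits
the force.

{\it Example 2}. The tempered power law
$K=r^\alpha t^{\alpha-1}e^{-rt}/\Gamma(\alpha)$ with $0<\alpha\le1$ has
$\tilde K(-s)=(1-s/r)^{-\alpha}$. This gives
\[
f_c=\frac{2\sqrt{rD}}{\mu}
\left[\frac{\alpha^\alpha}{(1+\alpha)^{1+\alpha}}\right]^{1/2}.
\]
Every force field bounded by $f_c$ is allowed, whether it is periodic,
disordered or discontinuous.

{\it Example 3}. The kernels $t^{-\alpha}$ and $\exp(-t^\alpha)$ with
$0<\alpha<1$, and $(1+t)^{-p}$ with any $p>0$, are log-convex and have no
exponential moment. For all of them $v_c=0$. They describe free motion
consistently, but an arbitrarily weak constant force produces negative
probabilities. By Theorem~2(a) the same failure occurs for every nonnegative
kernel without an exponential moment. Similarly, an arbitrarily weak harmonic
trap produces negative probabilities, for some initial position, for every
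kernel of Theorem~2. The safe kernels of subdiffusion are not affected, since
they are not nonnegative measures.

{\it Example 4}. Dangerous kernels that tolerate a force also exist in three
dimensions. Take $K=\delta(t)-2^{-1/2}e^{-2t}\sinh(t/\sqrt2)$. Then
\[
\frac gu=1+\frac{1}{2(u+1)(u+3)}
\]
is CM, and
\[
g+1=(u+2)\left[\frac12+\frac{u}{4(u+1)}+\frac{u}{4(u+3)}\right].
\]
Both factors are complete Bernstein functions, and so is their geometric mean
\cite{SSV}. Hence $\phi_2$ is a Bernstein function, and $K$ is admissible for
every convex potential with $d\le3$ and maximal slope $2$.

The kernel is nevertheless dangerous. For large $u$, Eq.~(\ref{T}) gives
$e^{\tau u}\tilde T=1-\tau/(2u)+O(u^{-2})$. If $T$ were nonnegative, the
boundedness of this expression would confine $T$ to $t\ge\tau$. The
expression would then be nonincreasing in $u$, and could not approach its
limit from below. So $\tilde T$ is not CM, and by Theorem~1 positivity fails
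on the line for some bounded drift.

To sum up, the division of memory kernels into safe and dangerous ones can be
replaced by a quantitative classification. On the line, the forces that an
arbitrary kernel tolerates are determined by the single function in
Eq.~(\ref{phi}). For log-convex kernels the critical force is given exactly
by Eq.~(\ref{vc}), and for all other nonnegative kernels this formula is an
upper bound. In up to three dimensions a convex potential of bounded slope
imposes the same restriction as a constant force equal to its maximal slope.
Absorbing boundaries and general nonconvex potentials in more than one
dimension are not covered by these results.

\end{document}
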